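\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title{Generic fixed points of nonexpansive mappings for the topology of pointwise convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

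\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We study the nonexpansive self-mappings of a separable closed convex subset of a Banach space, with the topology of pointwise convergence. It is known that the typical nonexpansive self-mapping of $\ell_2$ has no fixed point. We show that this behaviour is exceptional. For every domain, bounded or not, there is an open and dense set of equivalent norms for which the typical nonexpansive mapping has a unique fixed point, and all its orbits converge to this point. The same conclusion holds without renorming on every bounded closed convex subset of $L_1$ or $\ell_1$, including Alspach's counterexample, and of every separable space which is uniformly convex in every direction. In Tsirelson's space it holds for all closed convex sets and all equivalent norms. The proofs rest on a geometric condition which a space must satisfy whenever the typical mapping fails to have a fixed point. By typical we mean that the exceptional mappings form a meagre set.
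\end{abstract}

\section{Introduction}

Let $C$ be a closed convex subset of a Banach space. A mapping $f\colon C\to C$ is \emph{nonexpansive} if
\[
  \|f(x)-f(y)\|\leq\|x-y\|\qquad\text{for all }x,y\in C.
\]
Even for bounded $C$, the existence of a fixed point is a delicate matter. A recent preprint of OpenAI~\cite{OpenAI} establishes it in all reflexive spaces. On the other hand, the right shift on the positive face of the unit sphere of $\ell_1$ has no fixed point, and D.~E.~Alspach~\cite{Alspach} found a counterexample on a weakly compact convex subset of $L_1$. F.~S.~de~Blasi and J.~Myjak~\cite{BM1976,BM1989} proved that such examples are rare: for bounded $C$ and the topology of uniform convergence, the typical nonexpansive mapping has a fixed point to which all its orbits converge. S.~Reich and A.~J.~Zaslavski~\cite{RZ2001} traced this back to the typical mapping being a Rakotch contraction.

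In~\cite{BRT}, C.~Bargetz, S.~Reich and D.~Thimm obtained the conclusion of de~Blasi and Myjak on unbounded domains, for the topology of uniform convergence on bounded sets. They also considered the topology of pointwise convergence, which on a separable domain makes the nonexpansive mappings a Polish space. For this topology they left open whether the typical mapping has a fixed point; see~\cite[Section~6.2]{BRT} and also~\cite{Ravasini}. The difficulty is that a neighbourhood controls a mapping only near a compact set, whereas the fixed points of nearby mappings may lie far from that set.

D.~Ravasini and D.~Thimm~\cite{RT} settled the question in Hilbert space, and the answer is in general negative. The typical mapping has a fixed point if the domain is what they call somewhat bounded, and it has none otherwise. In particular, the typical nonexpansive self-mapping of $\ell_2$ has no fixed point. Their arguments depend on orthogonal projections, the Kirszbraun--Valentine extension theorem and the Browder--G\"ohde--Kirk theorem.

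The aim of this article is to treat the question in general Banach spaces. We show that the typical mapping has a fixed point which attracts all orbits in each of the following situations.
\begin{enumerate}[(a)]
\item The domain is an arbitrary separable closed convex set, and the norm belongs to a certain open and dense set of equivalent norms (Theorem~\ref{thm:norms}). Thus the negative result for $\ell_2$ is reversed by an arbitrarily small change of the norm, and the positive result is stable.
\item The domain is bounded and separable, and the space it spans is not ``half-square'' (Theorem~\ref{thm:bounded}). This leads to the conclusion for all bounded domains in $L_1$ and $\ell_1$, and hence on both of the classical counterexamples above. It fails on the unit ball of $c_0$.
\item The domain is any closed convex subset of Tsirelson's space, and the norm is any equivalent norm (Theorem~\ref{thm:tsirelson}).
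\end{enumerate}
Earlier renorming results concern fixed points of \emph{all} nonexpansive mappings, on bounded or weakly compact sets~\cite{Barroso,DP,Lin} or on a specially constructed unbounded set~\cite{JL}. No result of that kind can cover the whole space, since translations are nonexpansive for every norm. Statements (a) and (c) do cover it.

The three results come from one mechanism. If the typical mapping has no fixed point, then some strict contractions can be approximated by mappings whose fixed points are far away. We insert a small pattern into such a contraction near its own fixed point. We then follow the segment towards the distant fixed point for a short distance and apply the approximating mapping. The pattern forces the resulting point to satisfy a prescribed system of norm inequalities (Theorem~\ref{thm:transfer}), and in the situations (a)--(c) such a system can be made unsolvable. The device of flattening a contraction on a small ball and inserting a bump is taken from~\cite{BRT,Dymond}, where it serves to produce large Lipschitz constants. Our conditions are sufficient but do not amount to a characterisation; see Section~\ref{sec:limits}.

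\section{Preliminaries and Notation}

All Banach spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\bar B(x,r)$ for closed balls. Throughout, $C$ is a nonempty, separable, closed and convex subset of a Banach space $X$, and
\[
  Y=Y_C:=\overline{\spn}\,(C-C).
\]
We fix a point $\theta\in C$ and set $t^+:=\max\{t,0\}$.

\subsection{The topology of pointwise convergence}

Let $\M$ be the space of nonexpansive self-mappings of $C$ with the topology of pointwise convergence. It is completely metrisable~\cite[Section~6.2]{BRT}. A property is \emph{typical} if it holds on a residual subset of $\M$. A \emph{strict contraction} is a mapping with Lipschitz constant less than one. Strict contractions are dense in $\M$, because $(1-t)f+t\theta\to f$ as $t\to0^+$. For fixed $k$ and $x$, the map $f\mapsto f^k(x)$ is continuous. This follows by induction from
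\[
  \|g^{k+1}(x)-f^{k+1}(x)\|\leq\|g^k(x)-f^k(x)\|+\|g(f^k(x))-f(f^k(x))\|.
\]
A fixed point $p$ of $f$ is \emph{attracting} if $\|f^k(x)-p\|\to0$ for every $x\in C$. It is then the only fixed point of $f$. We say that $C$ has the \emph{generic fixed point property} if the typical $f\in\M$ has an attracting fixed point. By the next lemma, only existence has to be proved.

\begin{lemma}\label{lem:attract}
The typical $f\in\M$ satisfies $\|f^k(x)-f^k(y)\|\to0$ for all $x,y\in C$. Every fixed point of such a mapping is attracting.
\end{lemma}

\begin{proof}
For $x,y\in C$ and $n\in\mathbb N$, consider the set of all $f$ with $\|f^k(x)-f^k(y)\|<1/n$ for some $k$. It is open and contains all strict contractions. Intersect these sets over all $n$ and all $x,y$ in a countable dense subset of $C$. For $f$ in the intersection the assertion follows because $\|f^k(x)-f^k(y)\|$ is nonincreasing in $k$ and all iterates are nonexpansive.
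\end{proof}

\subsection{Fixed points of strict contractions}

For a nonempty open set $\V\subset\M$ we define the nonempty set
\[
  A(\V):=\{q\in C\colon q\text{ is the fixed point of a strict contraction in }\V\}.
\]
Given $\delta>0$, we call a nonempty open set $\U\subset\M$ \emph{$\delta$-unstable} if $\diam A(\V)>2\delta$ for every nonempty open $\V\subset\U$. In this case, for every such $\V$ and every $p\in C$, there is a $q\in A(\V)$ with $\|q-p\|>\delta$.

\begin{lemma}\label{lem:unstable}
Let $\U_0\subset\M$ be open. If the mappings with a fixed point are not residual in $\U_0$, then $\U_0$ contains a $\delta$-unstable set for some $\delta>0$.
\end{lemma}

\begin{proof}
Suppose that it contains none. Then, for each $n$, the union $\mathcal G_n$ of all nonempty open $\V\subset\U_0$ with $\diam A(\V)\leq1/n$ is open and dense in $\U_0$. Let $f\in\bigcap_n\mathcal G_n$ and let $p_t$ be the fixed point of $(1-t)f+t\theta$. For each $n$, the points $p_t$ with $t$ small enough lie in a set of diameter at most $1/n$. Hence $p_t$ converges as $t\to0^+$, and the limit is fixed by $f$. This contradicts the assumption.
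\end{proof}

The next lemma uses that the iterates of a nonexpansive mapping do not move away from its fixed points, a fact which is also exploited in~\cite{RT}.

\begin{lemma}\label{lem:nearest}
Let $f\in\M$ be a strict contraction with fixed point $p$, let $K\subset C$ be compact and let $\eps>0$. Then $f$ has an open neighbourhood $\V$ such that
\[
  \|q-p\|\leq\|q-x\|+\eps\qquad\text{for all }q\in A(\V)\text{ and }x\in K.
\]
\end{lemma}

\begin{proof}
Let $K_0$ be a finite $\eps/2$-net of $K$. Choose $k$ such that the open set
\[
  \V:=\{g\in\M\colon\|g^k(x)-p\|<\eps/2\text{ for all }x\in K_0\}
\]
contains $f$. If $g\in\V$, $g(q)=q$ and $x\in K_0$, then
\[
  \|q-p\|\leq\|g^k(q)-g^k(x)\|+\eps/2\leq\|q-x\|+\eps/2.\qedhere
\]
\end{proof}

Let $E$ be a finite dimensional subspace of $X$. We call $p\in C$ an \emph{$E$-interior} point if $p+aB_E\subset C$ for some $a>0$.

\begin{lemma}\label{lem:interior}
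Let $E\subset\spn(C-C)$ be a finite dimensional subspace and let $\V\subset\M$ be nonempty and open. Then the $E$-interior points of $A(\V)$ are dense in $A(\V)$.
\end{lemma}

\begin{proof}
Choose $x_0,\dots,x_m\in C$ with $E\subset\spn\{x_i-x_0\colon i\le m\}$. Their barycentre $c$ satisfies $c+bB_E\subset C$ for some $b>0$. Let $f\in\V$ have Lipschitz constant $L<1$ and fixed point $p$. For small $t>0$, the mapping $(1-t)f+tc$ belongs to $\V$. Its fixed point $p_t=(1-t)f(p_t)+tc$ satisfies $p_t+tbB_E\subset C$ and $\|p_t-p\|\leq t\|c-p\|/(1-L)$.
\end{proof}

\subsection{Some geometric notions}

We call a nonempty finite family of pairs $(w_j,u_j)\in X\times X$ \emph{separated} if
\[
  \|u_j\|<\|w_j\|\qquad\text{and}\qquad\|u_i\|+\|u_j\|<\|w_i-w_j\|\quad\text{for }i\neq j.
\]

We call a Banach space $Z$ \emph{half-square} if for all $u_1,\dots,u_n\in\frac12B_Z$ and $\eps>0$ there is a $z\in S_Z$ with $\|z-u_j\|\leq1+\eps$ for all $j$. With $B_Z$ in place of $\frac12B_Z$ this is the almost squareness of~\cite{ALL}; versions with parameters are studied in~\cite[Section~6]{ACLLR}.

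A space $Z$ is \emph{uniformly convex in every direction} if
\[
  \inf_{z\in S_Z}\max\{\|z+u\|,\|z-u\|\}>1\qquad\text{for every }u\neq0.
\]
No subspace of such a space is half-square.

The set of equivalent norms on $X$ carries its usual topology. The sets of norms $N$ with $(1+\beta)^{-1}N_0\leq N\leq(1+\beta)N_0$, where $\beta>0$, form a neighbourhood base at $N_0$. A change of norm changes the set $\M$.

Finally, we use the following properties of Tsirelson's space $T$, in the form given by T.~Figiel and W.~B.~Johnson~\cite{FJ}. It is reflexive and has an unconditional basis. Denote the coordinate projection onto an interval $I\subset\mathbb N$ by $P_I$. For every equivalent norm on $T$ there is a $K\geq1$ such that
\begin{equation}\label{eq:T}
  \sum_{k=1}^n\|P_{I_k}x\|\leq K\|x\|
\end{equation}
whenever $x\in T$ and $I_1<\dots<I_n$ are successive finite intervals with $n\leq\min I_1$.

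\section{Does the generic mapping have a fixed point?}

Our first result shows that on every domain the answer is positive for most norms. If $\dim Y_C\leq1$ it is positive for all norms, by Remark~\ref{rem:finite} below.

\begin{theorem}\label{thm:norms}
Let $E$ be a two dimensional subspace of a Banach space $X$. There is an open and dense set of equivalent norms on $X$ for each of which every separable closed convex set $C\subset X$ with $E\subset Y_C$ has the generic fixed point property.
\end{theorem}

In particular, if $X$ is separable, one open and dense set of norms serves simultaneously for $X$ itself and for all closed convex sets with dense affine hull. The second result concerns a given norm.

\begin{theorem}\label{thm:bounded}
If $Y_C$ is not half-square, then the typical $f\in\M$ has either unbounded orbits or an attracting fixed point. If in addition $C$ is bounded, then $C$ has the generic fixed point property.
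\end{theorem}

The third result shows that an infinite dimensional space may admit no exceptions at all.

\begin{theorem}\label{thm:tsirelson}
For every equivalent norm on Tsirelson's space, every nonempty closed convex subset has the generic fixed point property.
\end{theorem}

The proofs occupy Sections~\ref{sec:transfer}--\ref{sec:tsirelson}. We first draw two consequences.

\begin{corollary}\label{cor:L1}
Let $X$ be uniformly convex in every direction, or let $X$ be $L_1[0,1]$ or $\ell_1$ with its usual norm. Then the conclusions of Theorem~\ref{thm:bounded} hold for every nonempty separable closed convex set $C\subset X$. In particular, the typical nonexpansive self-mapping of Alspach's set
\[
  \Big\{x\in L_1[0,1]\colon0\leq x\leq2,\ \int_0^1x=1\Big\}
\]
has an attracting fixed point.
\end{corollary}

\begin{proof}
The first case is immediate. Since $\ell_1$ embeds isometrically in $L_1[0,1]$, it remains to consider $X=L_1[0,1]$.

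Suppose that $Y$ is reflexive. By Maurey's theorem~\cite{Maurey}, every nonexpansive self-mapping of a nonempty bounded closed convex subset of a reflexive subspace of $L_1[0,1]$ has a fixed point. If $f$ has bounded orbits, then for large $R$ the set
\[
  \{x\in C\colon\limsup\nolimits_k\|x-f^k(\theta)\|\leq R\}
\]
is nonempty, bounded, closed, convex and $f$-invariant. Hence $f$ has a fixed point, and Lemma~\ref{lem:attract} applies.

Suppose now that $Y$ is not reflexive. By the Dunford--Pettis criterion~\cite[Section~5.2]{AK}, there are $\beta>0$, functions $y_j\in B_Y$ and disjoint measurable sets $D_j$ with $\int_{D_j}|y_j|\geq\beta$ for all $j\in\mathbb N$. Fix $n>4/\beta$. If $Y$ were half-square, there would be a $z\in S_Y$ with $\|z\pm y_j/2\|\leq1+\beta/4$ for $j\leq n$. Since $|a+b|+|a-b|=2\max\{|a|,|b|\}$ for real $a,b$, this gives
\[
  \int_0^1\big(|y_j|/2-|z|\big)^+\leq\beta/4\qquad\text{and hence}\qquad\int_{D_j}|z|\geq\beta/4.
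\]
Summing over $j\leq n$ yields $\|z\|>1$. So $Y$ is not half-square and Theorem~\ref{thm:bounded} applies.
\end{proof}

\begin{corollary}
Every separable Banach space has a dense set of equivalent norms for which all nonempty bounded closed convex sets, and all closed convex sets with dense affine hull, have the generic fixed point property.
\end{corollary}

\begin{proof}
Let $(x_n^*)$ be a bounded sequence of functionals which separates points. For every equivalent norm $\|\cdot\|$ and every $\kappa>0$, the norm $(\|x\|^2+\kappa\sum_n2^{-n}x_n^*(x)^2)^{1/2}$ is uniformly convex in every direction; compare~\cite{Zizler}. Such norms are therefore dense, and they remain dense after intersection with the open and dense set of Theorem~\ref{thm:norms}. Now apply Corollary~\ref{cor:L1}.
\end{proof}

The mechanism behind these results is expressed by the following necessary condition for the failure of the generic fixed point property.

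\begin{theorem}\label{thm:transfer}
Suppose that $C$ does not have the generic fixed point property. Let $E\subset Y$ be a finite dimensional subspace, let $\eps>0$, and let one or more, but finitely many, separated families in $E\times E$ be given. Then there is a $v\in S_Y$ with $\dist(v,E)\geq1-\eps$ and the following property. For each of the given families $(w_j,u_j)_j$ there is a $z\in S_Y$ such that
\begin{equation}\label{eq:transfer}
  \dist(z,E)\geq1-\eps\qquad\text{and}\qquad\|z-u_j\|\leq\|v-w_j\|+\eps\quad\text{for all }j.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:finite}
If $0<\dim Y<\infty$, the conclusion is impossible for $E=Y$ and $\eps<1$. Hence every finite dimensional $C$ has the generic fixed point property. In $\ell_2$, by contrast, the conclusion holds with $z=v$ orthogonal to $E$.
\end{remark}

\section{Proof of Theorems~\ref{thm:transfer} and~\ref{thm:norms}}\label{sec:transfer}

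In the first two statements of this section we work in the following setting.
\begin{itemize}
\item[(S)] The set $\V\subset\M$ is open, $E$ is a finite dimensional subspace of $X$, and $f\in\V$ is a strict contraction whose fixed point $p$ is $E$-interior. The family $(w_j,u_j)_j$ is separated, all $u_j$ belong to $E$, and $p+tw_j\in C$ for all $j$ and all small $t>0$.
\end{itemize}

\begin{lemma}\label{lem:insert}
Assume \textup{(S)}. For every sufficiently small $r>0$ there is a strict contraction $f_r\in\V$ with $f_r(p)=p$ and $f_r(p+rw_j)=p+ru_j$ for all $j$.
\end{lemma}

\begin{proof}
Choose $\varrho_j>\|u_j\|$ such that $\varrho_j\leq\|w_j\|$ and $\varrho_i+\varrho_j\leq\|w_i-w_j\|$ for $i\neq j$. Define
\[
  \varphi(w):=\sum_j\Big(1-\frac{\|w-w_j\|}{\varrho_j}\Big)^+u_j,\qquad
  \lambda:=\max_j\frac{\|u_j\|}{\varrho_j}<1,\qquad R:=\max_j(\|w_j\|+\varrho_j).
\]
At each point at most one summand is nonzero, and each summand is $\lambda$-Lipschitz. If the $i$th summand is nonzero at $w$ and the $j$th at $w'$, where $i\neq j$, then
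\[
  \|\varphi(w)-\varphi(w')\|\leq\lambda\big(\varrho_i-\|w-w_i\|+\varrho_j-\|w'-w_j\|\big)\leq\lambda\|w-w'\|.
\]
Thus $\varphi$ is $\lambda$-Lipschitz. Moreover, $\varphi(0)=0$, $\varphi(w_j)=u_j$, and $\varphi(w)=0$ for $\|w\|\geq R$.

For $\varrho>0$, the mapping $\sigma_\varrho(x):=(1-\varrho/\|x\|)^+x$, with $\sigma_\varrho(0):=0$, is nonexpansive on $X$. To see this, let $\|x\|\geq\|y\|$. If $\|y\|\leq\varrho$, then $\|\sigma_\varrho(x)-\sigma_\varrho(y)\|=(\|x\|-\varrho)^+\leq\|x-y\|$. Otherwise
\[
  \sigma_\varrho(x)-\sigma_\varrho(y)=\Big(1-\frac{\varrho}{\|x\|}\Big)(x-y)+\frac{\varrho}{\|x\|}\,(\|x\|-\|y\|)\frac{y}{\|y\|},
\]
and the right-hand side has norm at most $\|x-y\|$. The point $p+\sigma_\varrho(x-p)$ lies on the segment $[p,x]$, within distance $\varrho$ of $x$. We may therefore set
\[
  f_r(x):=f\big(p+\sigma_{rR}(x-p)\big)+r\varphi\Big(\frac{x-p}{r}\Big),\qquad x\in C.
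\]
If $\|x-p\|\leq rR$, the first summand equals $p$. If $\|x-p\|\geq rR$, the second summand vanishes. Since $p$ is $E$-interior, $f_r$ maps $C$ into $C$ for small $r$.

Let $L<1$ be a Lipschitz constant of $f$. Then $f_r$ is $\lambda$-Lipschitz on the first of these two regions and $L$-Lipschitz on the second. A segment joining the two regions contains a point which belongs to both, so $f_r$ is $\max\{L,\lambda\}$-Lipschitz. It takes the required values. Finally, $\|f_r(x)-f(x)\|\leq2rR$ for all $x\in C$, and so $f_r\in\V$ for small $r$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:local}
Assume \textup{(S)} and let $\delta>0$ and $\eps\in(0,1)$. There is an open set $\V'\subset\V$, containing a strict contraction with fixed point $p$, which has the following property. If $q\in A(\V')$ and $\|q-p\|\geq\delta$, then the vector
\[
  v:=\frac{q-p}{\|q-p\|}
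\]
satisfies $\dist(v,E)\geq1-\eps$, and there is a $z\in S_Y$ satisfying~\eqref{eq:transfer}.
\end{proposition}

\begin{proof}
Put $\gamma:=\eps/2$. Fix $r\in(0,\delta]$ so small that Lemma~\ref{lem:insert} applies and $p+3rB_E\subset C$. We apply Lemma~\ref{lem:nearest} to $f_r$ and the compact set $p+3rB_E$, and then shrink the resulting neighbourhood. This gives an open set $\V'$ with $f_r\in\V'\subset\V$ such that
\begin{align}
  &\|q-p-ru\|\geq\|q-p\|-\gamma r&&\text{for }q\in A(\V'),\ u\in3B_E,\label{eq:far}\\
  &\|g(p)-p\|<\gamma r,\quad\|g(p+rw_j)-p-ru_j\|<\gamma r&&\text{for }g\in\V'\text{ and all }j.\label{eq:pattern}
\end{align}

Let $q$ be the fixed point of a strict contraction $g\in\V'$, and assume that $D:=\|q-p\|\geq\delta$. The point $p+rv$ lies on the segment $[p,q]\subset C$. Define $z_0\in Y$ by
\[
  g(p+rv)=p+rz_0.
\]
The point $p+rv$ has distance $D-r$ from $q$, and $g$ fixes $q$. Hence
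\begin{equation}\label{eq:closer}
  \|q-p-ry\|\leq D-r\qquad\text{for }y\in\{v,z_0\}.
\end{equation}
In particular $\|z_0\|\geq1$. On the other hand, \eqref{eq:pattern} and the nonexpansiveness of $g$ give
\[
  \|z_0\|\leq1+\gamma\qquad\text{and}\qquad\|z_0-u_j\|\leq\|v-w_j\|+\gamma\quad\text{for all }j.
\]
Let $y\in\{v,z_0\}$. For $u\in3B_E$ we subtract~\eqref{eq:closer} from~\eqref{eq:far} and obtain $\|y-u\|\geq1-\gamma$. The same bound is obvious if $\|u\|>3$. Thus $\dist(y,E)\geq1-\gamma$. The unit vector $z:=z_0/\|z_0\|$ is within $\gamma$ of $z_0$ and therefore satisfies~\eqref{eq:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We may assume that $\eps<1$. By Lemmas~\ref{lem:attract} and~\ref{lem:unstable} there is a $\delta$-unstable set $\U$ for some $\delta>0$.

Assume first that $E\subset\spn(C-C)$. By Lemma~\ref{lem:interior}, $\U$ contains a strict contraction with an $E$-interior fixed point $p$. Then (S) holds with $\V=\U$ for the first of the given families. The set provided by Proposition~\ref{prop:local} again contains a strict contraction with fixed point $p$, so inside it we may apply the proposition to the second family, and so on. Let $\V'\subset\U$ be the last of these nested sets. Since $\U$ is $\delta$-unstable, there is a $q\in A(\V')$ with $\|q-p\|>\delta$. The vector $v=(q-p)/\|q-p\|$ then works for all the families.

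In general, for every $\gamma>0$ there is a linear map $J\colon E\to\spn(C-C)$ with $\|Ju-u\|\leq\gamma\|u\|$ for $u\in E$. For small $\gamma$ the families $(Jw_j,Ju_j)_j$ are separated, and we apply the first part to them, to $J(E)$ and to $\eps/2$. On returning to the original vectors, the second inequality in~\eqref{eq:transfer} changes by at most $\gamma(\|u_j\|+\|w_j\|)$. Moreover, $\dist(y,E)\geq\dist(y,J(E))-2\gamma$ for unit vectors $y$, since only $u\in2B_E$ matter in the distance to $E$. It remains to take $\gamma$ small enough.
\end{proof}

To deduce Theorem~\ref{thm:norms}, we make the norm flat in one direction and round in another. Theorem~\ref{thm:transfer} would carry the flatness from the first direction to the second.

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
It suffices to show that every equivalent norm $\|\cdot\|$ lies in the closure of the interior of the set of norms with the asserted property. Let $e_1,e_2$ be a basis of $E$ consisting of unit vectors, and choose $x^*\in X^*$ with $x^*(e_1)=0$ and $x^*(e_2)=1$. Put $d(x):=\dist(x,\R e_1)$ and, for $\kappa>0$,
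\[
  N_0(x):=\Big(\max\{\|x\|,(1+\kappa)d(x)\}^2+\kappa\,x^*(x)^2\Big)^{1/2}.
\]
This norm tends to $\|\cdot\|$ as $\kappa\to0$. Fix any $\kappa$ so small that $\|\cdot\|\leq N_0\leq\frac54\|\cdot\|$. Put $c:=\kappa/16$ and choose $\beta\in(0,1/5]$ with
\begin{equation}\label{eq:beta}
  (1+2\beta)^2<(1+\beta)^{-2}+\kappa c^2.
\end{equation}
The norms $N$ with $N_0\leq N\leq(1+\beta)N_0$ form a neighbourhood of $(1+\beta/2)N_0$, and $\beta$ may be taken arbitrarily small. Hence it is enough to prove the asserted property for each such $N$. Note that $\|\cdot\|\leq N\leq\frac32\|\cdot\|$.

Suppose that $E\subset Y_C$ and that $C$ fails the generic fixed point property for $N$. Consider the four pairs
\[
  \big(\sigma\tfrac\kappa2e_1,\ ce_2\big),\qquad\big(\sigma\tfrac\kappa4e_1,\ -ce_2\big),\qquad\sigma\in\{-1,1\}.
\]
Their first entries have $N$-distance at least $\kappa/4$ from each other and from $0$, while $2N(ce_2)\leq3c<\kappa/4$. So they form a separated family for $N$. Let $v$ and $z$ be given by Theorem~\ref{thm:transfer} for the norm $N$ and $\eps=\beta$. Then $N(v)=N(z)=1$ and $d(v)\geq\frac23(1-\beta)\geq\frac12$.

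Choose $t_0$ with $\|v-t_0e_1\|=d(v)$. For $|t-t_0|\leq\kappa/2$ we have $\|v-te_1\|\leq(1+\kappa)d(v)$. Both $d$ and $x^*$ are constant on the line $v+\R e_1$. Consequently, the convex function $t\mapsto N_0(v-te_1)$ attains its minimum at every point of $[t_0-\kappa/2,t_0+\kappa/2]$. Choose $\sigma\in\{-1,1\}$ with $\sigma t_0\geq0$. For $0\leq t\leq\kappa/2$, the number $\sigma t$ lies between $0$ and the minimiser $t_0+\sigma\kappa/2$. Therefore
\[
  N_0(v-\sigma te_1)\leq N_0(v)\leq1\qquad\text{for }0\leq t\leq\kappa/2.
\]
By~\eqref{eq:transfer}, applied to the two pairs with this sign $\sigma$, we get $N_0(z\pm ce_2)\leq1+2\beta$. However, the square of the maximum in the definition of $N_0$ is a convex function, and so
\[
  \tfrac12\big(N_0(z+ce_2)^2+N_0(z-ce_2)^2\big)\geq N_0(z)^2+\kappa c^2\geq(1+\beta)^{-2}+\kappa c^2.
\]
This contradicts~\eqref{eq:beta}.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounded}}

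Here we do not assume any flatness of the norm. Instead, the fixed points of strict contractions will supply the flat directions. Their construction adapts the diametral sequences of M.~S.~Brodskii and D.~P.~Milman~\cite{BrM}.

\begin{lemma}\label{lem:diametral}
Let $\U$ be $\delta$-unstable with $A(\U)$ bounded. There is a $\rho>0$ with the following property. For every $n\in\mathbb N$, every $\gamma>0$ and every finite dimensional subspace $E\subset\spn(C-C)$, there are an open set $\W\subset\U$ and points $p_1,\dots,p_{n+1}\in C$ such that
\begin{enumerate}[(i)]
\item $\|p_i-p_j\|\geq(1-3n\gamma)\rho$ for $i\neq j$;
\item $A(\W)\subset\bar B(p_j,(1+2\gamma)\rho)$ for all $j$;
\item $p_{n+1}$ is $E$-interior and belongs to $A(\W)$;
\item $\sup_{q\in A(\V)}\|q-a\|\geq\rho$ for every $a\in C$ and every nonempty open $\V\subset\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the infimum of the suprema in (iv), taken over all such $a$ and $\V$. Then $\delta\leq\rho<\infty$ and (iv) holds. Choose $a\in C$ and a nonempty open set $\W_0\subset\U$ with $A(\W_0)\subset\bar B(a,(1+\gamma)\rho)$.

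We construct points $p_j$ and open sets $\W_0\supset\W_1\supset\dots\supset\W_{n+1}$ recursively. Let $p_1\in A(\W_0)$ be $E$-interior. For $j\geq2$, we use (iv) and Lemma~\ref{lem:interior} to choose an $E$-interior point $p_j\in A(\W_{j-1})$ with
\begin{equation}\label{eq:mean}
  \Big\|p_j-\frac1{j-1}\sum_{i<j}p_i\Big\|>(1-\gamma)\rho.
\end{equation}
In each case $p_j$ is the fixed point of a strict contraction $f_j\in\W_{j-1}$. Lemma~\ref{lem:nearest}, with $K=\{a\}$ and $\eps=\gamma\rho$, gives an open neighbourhood $\W_j\subset\W_{j-1}$ of $f_j$ such that
\[
  \|q-p_j\|\leq\|q-a\|+\gamma\rho\leq(1+2\gamma)\rho\qquad\text{for }q\in A(\W_j).
\]
The set $\W:=\W_{n+1}$ satisfies (ii) and (iii). For $i<j$ we have $p_j\in A(\W_i)$ and hence $\|p_j-p_i\|\leq(1+2\gamma)\rho$. By~\eqref{eq:mean}, the sum of these $j-1$ distances exceeds $(j-1)(1-\gamma)\rho$. Each of them is therefore at least
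\[
  (j-1)(1-\gamma)\rho-(j-2)(1+2\gamma)\rho\geq(1-3n\gamma)\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemma~\ref{lem:attract} it suffices to prove the following: if the mappings with bounded orbits and without a fixed point form a nonmeagre set, then $Y$ is half-square.

The mappings with bounded orbits are the union of the closed sets
\[
  \mathcal B_m:=\{f\in\M\colon\|f^k(\theta)-\theta\|\leq m\text{ for all }k\},\qquad m\in\mathbb N.
\]
These sets have nowhere dense boundaries. Hence, for some $m$, the mappings with a fixed point are not residual in the interior of $\mathcal B_m$. By Lemma~\ref{lem:unstable}, this interior contains a $\delta$-unstable set $\U$. The fixed point of a strict contraction is the limit of the orbit of $\theta$, so $A(\U)\subset\bar B(\theta,m)$. Let $\rho$ be given by Lemma~\ref{lem:diametral}.

By approximation, it is enough to check the definition of a half-square space for vectors $u_1,\dots,u_n\in\spn(C-C)$ of norm less than $1/2$. Let $E$ be their span, and let $\gamma>0$ be so small that $2\max_j\|u_j\|<1-3n\gamma$. Take $\W$ and $p_1,\dots,p_{n+1}$ from Lemma~\ref{lem:diametral} and set
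\[
  p:=p_{n+1},\qquad w_j:=(p_j-p)/\rho\quad\text{for }j\leq n.
\]
By (i), the family $(w_j,u_j)_{j\leq n}$ is separated. By (iii) and the convexity of $C$, condition (S) holds with $\V=\W$. We apply Proposition~\ref{prop:local}, with $\rho/2$ in place of $\delta$ and $\gamma$ in place of $\eps$, and obtain a nonempty open set $\V'\subset\W$. By (iv) and (ii), there is a $q\in A(\V')$ with
\[
  \rho/2\leq(1-\gamma)\rho\leq\|q-p\|\leq(1+2\gamma)\rho.
\]
Thus $v=(q-p)/\|q-p\|$ is within $2\gamma$ of $(q-p)/\rho$. Using (ii) once more, we find that
\[
  \|v-w_j\|\leq2\gamma+\|q-p_j\|/\rho\leq1+4\gamma.
\]
The proposition now provides a $z\in S_Y$ with $\|z-u_j\|\leq1+5\gamma$ for all $j$. Since $\gamma$ can be arbitrarily small, $Y$ is half-square.
\end{proof}

\section{Proof of Theorem~\ref{thm:tsirelson}}\label{sec:tsirelson}

Let $Y$ be infinite dimensional. For $u,z\in S_Y$ and $s\geq0$ we set
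\[
  \omega(u,z,s):=\tfrac12\big(\|u+sz\|+\|u-sz\|\big)-1.
\]
This is a nonnegative convex function of $s$ which vanishes at $0$, so $\omega(u,z,s)/s$ is nondecreasing in $s$. We also define
\[
  m(s):=\sup_{u,E}\ \inf\{\omega(u,z,s)\colon z\in S_Y,\ \dist(z,E)\geq1/2\},
\]
where $u$ ranges over $S_Y$ and $E$ over the finite dimensional subspaces of $Y$. The first lemma, which holds in every Banach space, passes from one direction $u$ to all directions at once.

\begin{lemma}\label{lem:alldirections}
Suppose that $C$ fails the generic fixed point property. Let $s\in(0,1)$, let $\eps>0$ and let $F\neq\{0\}$ be a finite dimensional subspace of $Y$. Then there is a $v\in S_Y$ with $\dist(v,F)\geq1/2$ and $\omega(u,v,s)\geq m(s)-\eps$ for all $u\in S_F$.
\end{lemma}

\begin{proof}
Put $\gamma:=\min\{\eps/4,1/2\}$. Choose $u_0\in S_Y$ and a finite dimensional subspace $E_0\subset Y$ such that $\omega(u_0,z,s)\geq m(s)-\gamma$ whenever $z\in S_Y$ and $\dist(z,E_0)\geq1/2$. For each $u$ in a finite $\gamma$-net of $S_F$, the two pairs
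\[
  \pm\big(u/s,\ (1-\gamma)u_0/s\big)
\]
form a separated family. We apply Theorem~\ref{thm:transfer} to these families, with $E=F+E_0+\R u_0$ and with $\gamma$ in place of $\eps$. It gives a vector $v$ and, for each $u$ in the net, a vector $z\in S_Y$ with $\dist(z,E_0)\geq1/2$ and
\[
  \|sz\pm u_0\|\leq\|sv\pm u\|+2\gamma.
\]
Hence $\omega(u,v,s)\geq\omega(u_0,z,s)-2\gamma\geq m(s)-3\gamma$ on the net. Since $\omega$ is $1$-Lipschitz in $u$, the assertion follows.
\end{proof}

From now on $X$ is Tsirelson's space with an equivalent norm, and $K$ is the constant in~\eqref{eq:T}. We denote by $\xi_1,\xi_2,\dots$ independent random signs, each uniformly distributed on $\{-1,1\}$.

\begin{lemma}\label{lem:kink}
With $\kappa:=1/(33K)$ we have $m(s)\geq\kappa s$ for all $s\in(0,1)$.
\end{lemma}

\begin{proof}
Let $Q_l:=\mathrm{Id}-P_{[1,l]}$. Since $P_{[1,l]}$ has finite rank, the set $\{z\in S_Y\colon\|Q_lz\|\leq1/8\}$ contains no infinite sequence with mutual distances at least $1/3$. Take a maximal subset with mutual distances at least $1/3$ and let $E_l$ be its finite dimensional span. Then
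\begin{equation}\label{eq:tail}
  \|Q_lz\|>1/8\qquad\text{whenever }z\in S_Y\text{ and }\dist(z,E_l)\geq1/2.
\end{equation}

Suppose that $m(s)<\kappa s$. Put $n:=\lceil32K/s\rceil$, so that $32K\leq ns\leq33K$. We construct a martingale $x_0,\dots,x_n$ with values in $Y\setminus\{0\}$, and integers $l_0<\dots<l_n$. Start with any $x_0\in S_Y$ and with $l_0:=n$.

Assume that $l_k$ has been chosen and that $x_k$ has been defined as a function of $\xi_1,\dots,\xi_k$. For each of the finitely many values of $x_k$, the definition of $m(s)$ provides a $z_k\in S_Y$ with
\[
  \dist(z_k,E_{l_k})\geq1/2\qquad\text{and}\qquad\omega(x_k/\|x_k\|,z_k,s)<\kappa s.
\]
By~\eqref{eq:tail} we can choose $l_{k+1}>l_k$ such that the interval $I_k:=(l_k,l_{k+1}]$ satisfies $\|P_{I_k}z_k\|>1/8$ for all values of $z_k$. We set
\[
  x_{k+1}:=x_k+\xi_{k+1}\,s\|x_k\|z_k,
\]
which is nonzero because $s<1$.

By construction, $\EE\|x_k\|\leq\EE\|x_{k+1}\|\leq(1+\kappa s)\EE\|x_k\|$. Hence $\EE\|x_k\|\geq1$ for all $k$, and $\EE\|x_n\|\leq\mathrm e^{\kappa ns}\leq\mathrm e$. On the other hand, we may use~\eqref{eq:T}, Jensen's inequality and the inequality $\|a+b\|+\|a-b\|\geq2\|b\|$, in this order, to obtain
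\begin{align*}
  K\,\EE\|x_n\|&\geq\sum_{k=0}^{n-1}\EE\|P_{I_k}x_n\|\geq\sum_{k=0}^{n-1}\EE\|P_{I_k}x_{k+1}\|\\
  &\geq s\sum_{k=0}^{n-1}\EE\big(\|x_k\|\,\|P_{I_k}z_k\|\big)\geq\frac{ns}8\geq4K.
\end{align*}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsirelson}]
Suppose that $C$ fails the generic fixed point property. By Remark~\ref{rem:finite}, $Y$ is infinite dimensional. Fix $v_0\in S_Y$. For $k\geq1$ put $s_k:=2^{-k-1}$ and $F_k:=\spn\{v_0,\dots,v_{k-1}\}$. By Lemmas~\ref{lem:alldirections} and~\ref{lem:kink} we can choose $v_k\in S_Y$ recursively such that
\[
  \dist(v_k,F_k)\geq1/2\qquad\text{and}\qquad\omega(u,v_k,s_k)\geq\kappa s_k/2\quad\text{for all }u\in S_{F_k}.
\]
Since $\omega$ is nonnegative and $\omega/s$ is nondecreasing, we get $\omega(u,v_k,s)\geq\frac\kappa2(s-s_k)$ for all $s\geq0$. By homogeneity,
\[
  \tfrac12\big(\|x+tv_k\|+\|x-tv_k\|\big)\geq\|x\|+\tfrac\kappa2\big(t-s_k\|x\|\big)\qquad\text{for }x\in F_k,\ t\geq0.
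\]
Let $(a_k)_{k\geq1}$ be nonnegative and finitely supported with sum one. All partial sums of $\sum_k\xi_ka_kv_k$ have norm at most one. Applying the last inequality successively, we obtain
\begin{equation}\label{eq:rademacher}
  \EE\Big\|\sum_k\xi_ka_kv_k\Big\|\geq\frac\kappa2\Big(1-\sum_{k\geq1}s_k\Big)=\frac\kappa4.
\end{equation}

By reflexivity, a subsequence of $(v_k)$ converges weakly to some $v\in B_X$. It does not converge in norm, since the $v_k$ have mutual distances at least $1/2$. By the Bessaga--Pe{\l}czy\'nski selection principle~\cite[Section~1.3]{AK}, there is an infinite set $M\subset\mathbb N$ such that $(v_k-v)_{k\in M}$ is weakly null and equivalent to a block basis. This sequence is therefore unconditional, with some constant $K'$.

Let $\gamma>0$. Mazur's lemma gives infinitely many disjointly supported convex combinations of this sequence, each of norm less than $\gamma$. By averaging sufficiently many of them, we find convex coefficients $(a_k)$, supported in $M$, with $\|\sum_ka_k(v_k-v)\|<\gamma$ and $\max_ka_k<\gamma$. Then
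\[
  \EE\Big\|\sum_k\xi_ka_kv_k\Big\|\leq K'\gamma+\Big(\sum_ka_k^2\Big)^{1/2}\leq K'\gamma+\sqrt\gamma.
\]
For small $\gamma$ this contradicts~\eqref{eq:rademacher}.
\end{proof}

\section{Some limitations}\label{sec:limits}

\subsection{The hypotheses cannot be omitted}

By~\cite{RT}, the exceptional set of norms in Theorem~\ref{thm:norms} can be nonempty, since for $C=\ell_2$ it contains the Hilbert norm. As $\ell_2$ is not half-square, the same example shows that the alternative of unbounded orbits in Theorem~\ref{thm:bounded} does occur. The geometric hypothesis of that theorem is needed as well. The following example uses a drift along a distant coordinate, in the manner of~\cite{RT}.

\begin{example}
The typical nonexpansive self-mapping of $C=B_{c_0}$ has no fixed point. For $x\in C$ and $n\in\mathbb N$, consider the open set
\[
  \mathcal G_{x,n}:=\{f\in\M\colon(f^k(x))_i>3/4\text{ for some }k\text{ and some }i\geq n\}.
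\]
To see that it is dense, let $f\in\M$, a finite set $F\subset C$ and $\eps>0$ be given. Choose $i\geq n$ with $|y_i|<\eps$ and $|f(y)_i|<\eps$ for all $y\in F$. Define $g(y)$ by replacing the $i$th coordinate of $f(y)$ with $\min\{y_i+\eps,1\}$. Then $g\in\M$ is within $3\eps$ of $f$ on $F$, and $(g^k(x))_i=1$ for large $k$.

Now let $f$ belong to $\mathcal G_{x,n}$ for all $n$ and all $x$ in a countable dense subset of $C$. If $f$ had a fixed point $q$, we could choose such an $x$ with $\|x-q\|<1/4$. The whole orbit of $x$ would stay within $1/4$ of $q$. Hence $q_i>1/2$ for infinitely many $i$, which is impossible in $c_0$.
\end{example}

\subsection{On a characterisation}

We have not characterised the spaces in which the generic fixed point property always holds. The condition in Theorem~\ref{thm:bounded} is not necessary. Indeed, $\ell_2$ with the norm $\max\{\|x\|_\infty,\frac12\|x\|_2\}$ is half-square, as one sees by taking for $z$ a distant unit vector of the basis. Yet its bounded closed convex sets have the generic fixed point property, by~\cite{OpenAI} and Lemma~\ref{lem:attract}. The results above suggest two questions, which we leave open.
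\begin{enumerate}
\item If a separable Banach space contains no copy of $c_0$, do all its nonempty bounded closed convex subsets have the generic fixed point property?
\item If it contains no copy of $c_0$ and no copy of any $\ell_p$, $1\leq p<\infty$, do all its nonempty closed convex subsets have this property?
\end{enumerate}

\end{document}
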